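# Exact fusion rules of chiral algebras

Claude

*Autonomous unpublished manuscript*

**Abstract**

The fusion product of representations of a chiral algebra is a quotient of their tensor product by infinitely many relations. A calculation uses only finitely many of them, and so in general it only restricts the fusion rules. We prove that, for finitely presented quasirational representations of any finitely presented chiral algebra with finitely many generating fields, the relations up to an explicit level imply all the others. This level is linear in the depth of the calculation and in the levels of the defining null-vectors. The restrictions thereby become exact, and the Nahm–Gaberdiel–Kausch algorithm acquires a stopping rule.

We evaluate the bound for the $W_3$-algebra and the $N=1$ and $N=2$ NS superconformal algebras, and show that it is attained for affine $su(2)$. We also show that quasirationality cannot be dropped: there is an algebra, generated by fields of weights 2 and 3, whose fusion rules no algorithm can compute.

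## 1 Introduction

The fusion rules of a conformal field theory count the couplings between three representations of its chiral algebra. Gaberdiel [1] described fusion, for an arbitrary chiral algebra, as a quotient of the tensor product of representations. He used the null-vectors of the factors to derive necessary conditions for a coupling to exist.

Nahm [2] singled out the quasirational ($C_1$-cofinite) representations, for which the lowest energy space of the product is a quotient of an explicit finite-dimensional space. Gaberdiel and Kausch [3] extended the method to higher depth. The kernel of the quotient map consists of the *spurious states*. They are found by searching through infinitely many relations, so that a finite search gives only an upper bound for the product [2, 4]. Nahm posed the problem of finding an algorithm which always determines them.

The structural side of the theory is now well understood. The relation to the tensor product of Huang, Lepowsky and Zhang is explained in [5], and Huang [6] has proved that $C_1$-cofinite modules form a braided tensor category. There are also exact descriptions of the couplings by Zhu bimodules and restricted conformal blocks [7, 8]. These again involve infinitely many relations. For particular algebras the gap is closed by an independent construction of the couplings, but we know of no general stopping rule. The difficulty is already present for $W_3$: a null-vector $\chi$ gives a new condition for each of $\chi, Q_{-1}\chi, Q_{-1}^2\chi,\dots$ (compare [9] for Zhu's algebra).

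In this paper we give such a rule. In section 2 we state an explicit level at which all spurious states have appeared, for arbitrary non-linear operator product expansions, null fields and logarithmic representations. This solves Nahm's problem for products of finitely presented quasirational representations. The proof, in section 3, constructs all correlation functions from a solution of the finite system. It uses Nahm's reduction and his measure of complexity [2], free vertex algebras [10], and the description of representations by correlation functions [11]. As in the PBW theorem of [12], consistency rests on Jacobi identities. The main new step is to control the descendants of a null-vector at one point by the quasirationality of the representations at the *other* points.

In sections 4–6 we evaluate the bound in examples. In section 7 we show that, without quasirationality, fusion rules can be undecidable.

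## 2 Definition of the truncated tensor product

Let $V$ be a vertex superalgebra with weights in $\frac12\mathbb N$ and $V_0=\mathbb C\Omega$. We assume that it is strongly generated by finitely many homogeneous fields $S^a$ of weight $h_a>0$, and put $h=\max(1,\max_a h_a)$. Formulae are written for bosonic fields; the usual signs are understood for fermions.

We expand fields as $x(w)=\sum_m x_{(m)}w^{-m-1}$. A *representation* is a $V$-module graded by a level $|v|\in\frac12\mathbb N$, which $x_{(m)}$ raises by $\mathrm{wt}\,x-m-1$. We do not require $L_0$ to be diagonalisable. A *standard word* on $e$ is a vector
$$S^{a_1}_{(-m_1)}\cdots S^{a_k}_{(-m_k)}e,\qquad k\ge0,\quad m_j\ge1 .$$
A representation is *quasirational* if it is spanned by the standard words on a finite set of homogeneous vectors.

Let $\mathcal H_1,\dots,\mathcal H_N$ be quasirational, with such sets $E_i$. Let $s_i$ be the highest level in $E_i$, and put $s=\sum s_i$. We write $\mathcal H=\bigotimes\mathcal H_i$, and $e$ for a vector $e_1\otimes\dots\otimes e_N$ with $e_i\in E_i$.

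We insert the representations at distinct points $z_1=0,z_2,\dots,z_N$. For a rational function $f$ whose finite poles lie among the $z_i$, define
$$x[f]=\sum_i \operatorname{Res}_{w=z_i} f(w)\,x^{(i)}(w-z_i),\tag{2.1}$$
where $x^{(i)}$ acts on the $i$-th factor. These operators satisfy
$$\big[x[f],x'[g]\big]=\sum_{j\ge0}(x_{(j)}x')\big[f^{(j)}g/j!\big].\tag{2.2}$$
For $N=2$ the *modes* $S^a[w^m]$ are the comultiplication $\Delta_{\zeta,0}$ of [1].

To $A=S^a[f]$ we assign a *weight* and a *height*,
$$\mathrm{wt}\,A=h_a-1-\deg f,\qquad \mathrm{ht}\,A=h_a-1+\pi(f).$$
Here $\deg f$ is the order of growth at infinity, and $\pi(f)\ge0$ is the highest order of a pole of $f$ at the $z_i$. Thus $A$ raises the total level by at most $\mathrm{ht}\,A$. We call $A$ *positive* if $\mathrm{wt}\,A>0$. The *elementary* operators $S^a[(w-z_i)^{-m}]$, $m\ge1$, are positive and have height equal to their weight.

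The fusion product at depth $d\in\frac12\mathbb N$ is
$$\mathcal H^d=\mathcal H\Big/\operatorname{span}\Big\{A_1\cdots A_kv:\ A_j\text{ positive},\ \sum\mathrm{wt}\,A_j>d\Big\}.\tag{2.3}$$
This is the space studied in [3]. The identification of the two comultiplications in [1] amounts to re-expanding $f$ at infinity. It is built into (2.3), since $f$ differs from a long enough part of its expansion by a function of very negative degree.

A calculation up to level $\ell$ produces instead the finite-dimensional space
$$\mathcal H^d_\ell=\mathcal H_{\le\ell}\Big/\operatorname{span}\Big\{A_1\cdots A_kv:\ A_j\text{ positive},\ \sum\mathrm{wt}\,A_j>d,\ |v|+\sum\mathrm{ht}\,A_j\le\ell\Big\}.\tag{2.4}$$

Let $D$ be a number with the following properties.

1. $V$ is defined by the operator product expansions of the $S^a$ and by null fields of weight at most $D$. No null fields are needed if $V$ is freely generated.
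2. Each $\mathcal H_i$ is defined, among the representations of $V$, by generators and relations of level at most $D$.
3. $D\ge3h-2$, and $D\ge2h-2+s_i$ for all $i$.

Let $\kappa$ be the largest of the numbers $1$, $h_a-1$ (for integral $h_a$) and $2h_a-2$ (for half-odd $h_a$). Every positive mode $A$ satisfies
$$\mathrm{ht}\,A\le\kappa\,\mathrm{wt}\,A,\qquad \mathrm{ht}\,A\le\mathrm{wt}\,A+h-1.\tag{2.5}$$

**Theorem 1.** *The natural map $\mathcal H^d_\ell\to\mathcal H^d$ is an isomorphism whenever*
$$\ell\ \ge\ D+s+\kappa d.\tag{2.6}$$

The modes act from the right on $\mathcal B=\bigcup_d(\mathcal H^d)^*$. A coupling to a further representation, placed at infinity, is a homomorphism from that representation, regarded as a right module, to $\mathcal B$. For a Verma module the couplings are the common eigenvectors of the zero modes in $(\mathcal H^0)^*$ with the prescribed eigenvalues.

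More generally, let the representation at infinity be finitely presented; it need not be quasirational. Its generators are mapped to elements of certain spaces $(\mathcal H^d)^*$, and each of its relations is an equation in some $(\mathcal H^{d'})^*$. By Lemma 2 below, such an equation need only be tested up to level $d'+s$.

Thus **all these fusion multiplicities are given exactly by finite linear algebra**. The only input is the number $D$ and the action of the modes on finitely many levels of the $\mathcal H_i$.

## 3 Extension of the truncated solutions

We shall build correlation functions before we know that they respect the relations of $V$ and the $\mathcal H_i$. We therefore begin with free objects. The three lemmas below are proved in appendix A.

Let $\mathcal F$ be the free vertex superalgebra [10] on symbols $S^a$, subject only to $S^a_{(m)}S^b=0$ for $m>h_a+h_b-1$. Let $\mathcal P_i$ be the $\mathcal F$-module generated by symbols $e_i\in E_i$, subject only to $S^a_{(m)}e_i=0$ for $m>h_a+|e_i|-1$. Put $\mathcal P=\bigotimes\mathcal P_i$. We denote the surjections onto $V$, $\mathcal H_i$ and $\mathcal H$ by $y\mapsto\bar y$. The operators (2.1) also act on $\mathcal P$.

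These spaces carry a second grading, the *degree*: each $S^a$ counts $h_a$, whatever its mode number, and $e_i$ counts $|e_i|$. For an inhomogeneous element we mean the highest degree which occurs. The degree of a standard word is at most its level.

A *relation* is an element $\rho$ of $\mathcal F$ or $\mathcal P_i$, of definite weight or level at most $D$, with $\bar\rho=0$. Property 1 means that the relations in $\mathcal F$ generate the kernel of $\mathcal F\to V$.

Let $c$ be a generator $S^b$ or an element of $E_i$. For $m\ge0$ we choose a combination $u^{ac}_m$ of standard words (on $\Omega$ or on $E_i$) such that
$$S^a_{(m)}c-u^{ac}_m\tag{3.1}$$
is a relation. We call these the *OPE relations*. Their essential property is
$$\deg u^{ac}_m\le h_a+\deg c-1.\tag{3.2}$$

A *family* $\Gamma$ is a collection of rational functions $\langle S^{a_1}(w_1)\cdots S^{a_k}(w_k)\,|\,e\rangle_\Gamma$, symmetric under exchange of the fields. Their only poles are at $w_j=w_l$, of order at most $h_{a_j}+h_{a_l}$, and at $w_j=z_i$, of order at most $h_{a_j}+|e_i|$. The degree of a correlator is the sum of the degrees of its entries.

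**Lemma 1.** *A family extends uniquely to symmetric rational correlators $\langle x_1(w_1)\cdots x_k(w_k)\,|\,y\rangle_\Gamma$, with $x_j\in\mathcal F$ and $y\in\mathcal P$, whose Laurent expansions at $w_j=w_l$ and $w_j=z_i$ are given by the action of the modes. The translation operator $T$ acts as the derivative. The extension respects the degree.*

It thus makes sense to speak of a family defined up to degree $n$. The correlators without fields give a functional $\Gamma(y)$ on $\mathcal P$, and this functional determines the family.

We define a family $\Gamma\cdot x[f]$ by taking the coefficient of $w^{-1}$ at infinity in $f(w)\langle x(w)\cdots\rangle_\Gamma$. By the residue theorem, $(\Gamma\cdot x[f])(y)=\Gamma(x[f]y)$. In particular the polynomial part in $w$ of $\langle x(w)X\rangle_\Gamma$ is
$$\sum_{m<0}w^{-m-1}\langle X\rangle_{\Gamma\cdot x[w^m]}.$$

We call $\Gamma$ *reduced to degree $n$* if every correlator of degree at most $n$ with an OPE relation as an entry vanishes. We call it *consistent to degree $n$* if this holds for all relations. It suffices to check these conditions when the other entries are generators, since the general case follows by Laurent expansion. Both properties pass to $\Gamma\cdot x[f]$, up to degree $n-\deg x$.

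**Lemma 2.** *(a) Let $y\in\mathcal P$ have level at most $\ell$ and degree at most $n$. There is a combination $y'$ of vectors*
$$A_1\cdots A_ke,\qquad A_j\text{ elementary},\qquad |e|+\sum\mathrm{wt}\,A_j\le\ell,\tag{3.3}$$
*of degree at most $n$, such that $\bar y=\bar y'$ and $\Gamma(y)=\Gamma(y')$ for every $\Gamma$ reduced to degree $n$.*

*(b) A family which is consistent in all degrees descends to a functional on $\mathcal H$.*

**Lemma 3.** *Let $\Gamma$ be reduced to degree $n$. Suppose that, up to total degree $n$, it is annihilated by all products of positive modes of total weight greater than $d$. Then the same holds for all products of operators $x[w^m]$ or $S^a[f]$ of total weight greater than $d$.*

Here $x[w^m]$ has weight $\mathrm{wt}\,x-m-1$. In this situation we say that $\Gamma$ has *depth $d$*. Then $\Gamma\cdot W$ has depth $d-\mathrm{wt}\,W$ for any such product $W$, and a family of negative depth is zero. A *block of depth $d$* is a family of depth $d$ which is consistent in all degrees. It defines an element of $(\mathcal H^d)^*$.

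We now prove Theorem 1. By Lemma 2(a), $\mathcal H^d$ is spanned by vectors of level at most $d+s$, so the map is surjective. Its injectivity follows from the next statement.

> If (2.6) holds, every $\psi\in(\mathcal H^d_\ell)^*$ is the restriction of a block of depth $d$.

We use induction on $d$. Let $A$ be a positive mode with $\mathrm{wt}\,A\le d$. Then $\psi\circ A$ is a functional on $\mathcal H^{d-\mathrm{wt}A}_{\ell-\mathrm{ht}A}$, and by (2.5) these indices satisfy (2.6). Hence there is a block $\Psi_A$ of depth $d-\mathrm{wt}\,A$ with
$$\Psi_A(y)=\psi(A\bar y)\qquad\text{for }|y|\le\ell-\mathrm{ht}\,A.\tag{3.4}$$
For $\mathrm{wt}\,A>d$ we put $\Psi_A=0$, and (3.4) still holds.

By a second induction, on $n\in\frac12\mathbb N$, we construct a family $\Gamma$ up to degree $n$ such that:

- **(I)** $\Gamma$ is consistent to degree $n$.
- **(II)** $\Gamma\cdot A=\Psi_A$ in degrees at most $n-h_a$, for every positive mode $A=S^a[w^m]$.
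- **(III)** $\Gamma(y)=\psi(\bar y)$ for all $y$ of level at most $\ell$ and degree at most $n$.

By Lemma 3, (I) and (II) imply that $\Gamma$ has depth $d$. The resulting family is therefore the required block. Suppose that $\Gamma$ has been constructed in degrees less than $n$. We shall repeatedly use $\ell\ge d+s+2h-1$, which follows from (2.6) and property 3.

**Step 1: commutators at infinity.** For positive modes $A=S^a[w^m]$ and $B=S^b[w^l]$ put
$$C=\sum_j\binom mj u^{ab}_j[w^{m+l-j}],\qquad \Theta_{AB}=\Psi_A\cdot B-\Psi_B\cdot A-\Gamma\cdot C.\tag{3.5}$$
By (3.2), $\Theta_{AB}$ is already defined and reduced up to degree $n-h_a-h_b$. We claim that it vanishes there.

Its depth is $d'=d-\mathrm{wt}\,A-\mathrm{wt}\,B$, so we may assume $d'\ge0$. By Lemma 2(a) it suffices to evaluate it on vectors $y$ of level at most $d'+s$. Each of $AB$, $BA$ and $C$ raises the level by at most $\mathrm{wt}\,A+\mathrm{wt}\,B+2h-2$. Hence (3.4) and (III) apply, and give
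$$\Theta_{AB}(y)=\psi\big((AB-BA-C)\bar y\big).$$
This is zero by (2.2).

**Step 2: the correlators of degree $n$.** For $|e|=n$ we put $\Gamma(e)=\psi(e)$. If at least one field is present, we define the correlator by its partial fraction expansion in $w_1$. With $a=a_1$,
$$
\begin{aligned}
\langle S^{a}(w_1)X\rangle_\Gamma={}&\sum_t\sum_{m\ge0}(w_1-t)^{-m-1}\,\big\langle X\big|_{c_t\to u^{ac_t}_m}\big\rangle_\Gamma\\
&+\sum_{m<0}w_1^{-m-1}\,\langle X\rangle_{\Psi_{S^a[w^m]}} .
\end{aligned}\tag{3.6}
$$
Here $t$ runs over $w_2,\dots,w_k,z_1,\dots,z_N$, and $c_t$ is the entry of $X$ at $t$. The sums are finite, and by (3.2) the right-hand side is already known.

In appendix B we show, using (I), (II) and Step 1, that (3.6) is symmetric in all the fields. The bounds on the poles are then manifest. Thus $\Gamma$ is a family up to degree $n$. By construction it is reduced to degree $n$, and it satisfies (II) for $m<0$.

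**Step 3: proof of (III).** By Lemma 2(a) we may take $y=A_1y_1$ of the form (3.3), with $y_1=A_2\cdots A_ke$. Put $\omega=\sum_{j\ge2}\mathrm{wt}\,A_j$. Write $A_1=S^a[f]$, and expand $f=\sum_{m<0}f_mw^m$ at infinity. Then
$$\Gamma(y)=\sum_m f_m\,\Psi_{S^a[w^m]}(y_1).$$
By the depth of these blocks, only the modes of weight at most $d-\omega$ contribute.

If $\mathrm{wt}\,A_1>d-\omega$, there are none. In this case $\psi(\bar y)=0$ as well, by (2.4).

Otherwise let $f_0$ be the sum of the contributing terms. Their heights are at most $d-\omega$, and $|y_1|\le\omega+s$. So (3.4) gives $\Gamma(y)=\psi(S^a[f_0]\bar y_1)$. The operator $S^a[f-f_0]$, if non-zero, has weight greater than $d-\omega$ and height at most $d-\omega$. Hence $\psi(S^a[f-f_0]\bar y_1)=0$ by (2.4), and $\Gamma(y)=\psi(\bar y)$.

**Step 4: proof of (II).** Let $A=S^a[w^m]$ be positive with $m\ge0$. The family $\Phi=\Gamma\cdot A-\Psi_A$ is reduced to degree $n-h_a$. Let $B=S^b[w^l]$ with $l<0$. Since $\Gamma$ is reduced, $\Gamma\cdot[A,B]=\Gamma\cdot C$, and therefore
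$$\Phi\cdot B=\Psi_B\cdot A+\Gamma\cdot C-\Psi_A\cdot B=-\Theta_{AB}=0 .$$
So the correlators of $\Phi$ have no polynomial parts. Their principal parts are correlators of lower degree. Moreover $\Phi(e)=0$, by (III) and (3.4). Induction on the degree gives $\Phi=0$. In particular, $\Gamma$ has depth $d$ up to degree $n$.

**Step 5: proof of (I).** Consider a correlator of degree at most $n$ with a relation $\rho$ at a point $t_0$, which is either some $z_i$ or the argument of a field. Let its other entries be $k$ generating fields and elements of the sets $E_j$. We use induction on $k$.

Let $k=0$. If $\rho\in\mathcal P_i$, the correlator vanishes by (III), since the total level is at most $D+s$.

If $\rho\in\mathcal F$, consider $\langle\rho(w)\,|\,e\rangle_\Gamma$. Its principal parts are values of $\Gamma$ on vectors of level at most $D+s$ with zero image in $\mathcal H$, so they vanish by (III). It is therefore a polynomial. Since $\Gamma$ has depth $d$, the order of this polynomial is at most $d-\mathrm{wt}\,\rho$. Its Taylor coefficients at $z_1=0$ are thus values on vectors of level at most $d+s$, and they vanish for the same reason.

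Now let $k\ge1$, and regard the correlator as a function of the argument $w$ of one field $S^a$. Let $\mu$ be the number of integers $m$ with $0\le m<h_a-1$.

- At a finite point other than $t_0$, the OPE relations express the principal part through correlators of lower degree which contain $\rho$. These vanish. This is where the quasirationality of the other representations is used.
- At $t_0$, the coefficient of $(w-t_0)^{-m-1}$ is a correlator with $k-1$ fields and the entry $S^a_{(m)}\rho$. For $m\ge\mu$ this mode does not raise the level, so the entry is again a relation and the coefficient vanishes. The pole therefore has order at most $\mu$.
- At infinity, for $m<\mu$, the coefficient of $w^{-m-1}$ is by (II) a correlator of the block $\Psi_{S^a[w^m]}$ which contains $\rho$. It vanishes, so the function is $O(w^{-\mu-1})$.

A rational function with a single pole of order at most $\mu$, which is $O(w^{-\mu-1})$ at infinity, is zero. This proves (I), and completes the proof of Theorem 1. ∎

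## 4 $W_3$-algebra

The $W_3$-algebra is freely generated by fields $L$ and $Q$ of weights 2 and 3, so $h=3$ and $\kappa=2$. For quasirational highest weight representations defined by null-vectors of level at most $\nu$, Theorem 1 gives
$$\ell=\max(7,\,4+s_1,\,4+s_2,\,\nu)+s_1+s_2+2d$$
at every central charge.

Consider in particular the quotient of a Verma module by the two null-vectors used in [1]. They have the form
$$(Q_{-1}-\alpha L_{-1})\phi,\qquad (Q_{-2}-\beta L_{-1}^2+\gamma L_{-2})\phi,$$
and we assume $\beta\neq0$.

Let $C_1$ be the span of the images of $L_{-m}$, $m\ge2$, and $Q_{-m}$, $m\ge3$. It contains the image of $\Lambda_{-m}$ for $m\ge3$, where $\Lambda$ is the composite field of weight 4. It is therefore preserved by $L_{-1}$, $Q_{-1}$ and $Q_{-2}$. On the quotient by $C_1$ we have $[Q_{-1},L_{-1}]=Q_{-2}$, and $Q_{-2}$ commutes with both. Hence
$$Q_{-1}L_{-1}^k\phi\equiv(\alpha+k\beta)L_{-1}^{k+1}\phi,\qquad Q_{-2}L_{-1}^k\phi\equiv\beta L_{-1}^{k+2}\phi .$$
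It follows that $0\equiv[Q_{-1},Q_{-2}]\phi\equiv2\beta^2L_{-1}^3\phi$, so we may take $s_i=2$.

The product of two such representations is thus determined exactly at level $\ell=11+2d$, whether or not it is completely reducible.

## 5 The $N=1$ and $N=2$ NS superconformal algebras

For both algebras $h=2$ and $\kappa=1$. For highest weight representations defined by null-vectors of level at most $\nu$ we obtain
$$\ell=\max(4,\,2+s_1,\,2+s_2,\,\nu)+s_1+s_2+d.\tag{5.1}$$
The same formula holds for the Virasoro algebra and for the $N=3$ and $N=4$ algebras. In all these cases the negative modes which annihilate the vacuum preserve the span $C_1$ of the images of the $S^a_{(-m)}$, $m\ge1$.

For $N=1$, a null-vector at level $\nu_i$ which contains $G_{-1/2}^{2\nu_i}\phi$ allows us to take $s_i=\nu_i-\frac12$. The null-vectors of level $\frac32$ in [1] give $s_i=1$.

For $N=2$, the null-vectors of the representation $(\frac12,\frac32)$ in [1] give $G^+_{-1/2}\phi=0$ and $L_{-1}G^-_{-1/2}\phi\equiv0$ modulo $C_1$. Applying $G^+_{-1/2}$ gives $L_{-1}^2\phi\equiv0$. We may therefore take $E_i=\{\phi,G^-_{-1/2}\phi,L_{-1}\phi\}$, so that again $s_i=1$.

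In both cases the product of two representations defined by these null-vectors is determined at level $6+d$. Since $\mathcal H^d$ is a superspace, this includes the odd fusion rules.

## 6 The affine $su(2)$ algebra

This example shows that the bound can be attained. Let $V$ be the universal affine $su(2)$ algebra at level $k=4j-1$, where $2j$ is a positive integer. Let $\mathcal H_1=\mathcal H_2$ be the integrable representation of spin $j$. It is the quotient of the Weyl module by a null-vector at level $k+1-2j=2j$. Thus $h=1$, $s=0$ and $D=2j$, and Theorem 1 determines $\mathcal H^0$ at $\ell=2j$.

For $\ell<2j$ the space $\mathcal H^0_\ell$ is the same as for two Weyl modules. It therefore maps onto the full tensor product of the ground states, which has dimension $(2j+1)^2$. On the other hand the fusion rules [13] exclude the spin $2j$, so that $\dim\mathcal H^0=(2j)^2$. No smaller level suffices.

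## 7 An algebra with undecidable fusion rules

Let $V_r$ be freely generated by the Virasoro field $L$, primary fields $X^1,\dots,X^r$ of weight 2, and primary fields $P^1,\dots,P^r,Z$ of weight 3. Apart from the commutators with $L$, the only non-zero commutator is
$$[X^i_m,P^j_l]=\delta_{ij}\,(2m-l)\,Z_{m+l}.\tag{7.1}$$
The modes form a Lie algebra $\mathfrak g$, because (7.1) is the action of vector fields on densities, which is covariant under the Virasoro algebra.

Let $M(q)$ be the Verma module on whose highest weight vector $Z_0=q$ and $L_0=X^i_0=P^i_0=0$. Put
$$x_i=X^i_{-1},\qquad p_i=P^i_{-1},\qquad z=Z_{-2}.$$
These span a Heisenberg algebra $\mathfrak h$, with $[p_i,x_j]=\delta_{ij}z$. For an integer polynomial $F$ in $r$ variables choose $g\ge\max(1,\deg F)$, and put
$$\widehat F=z^gF(x_1p_1/z,\dots,x_rp_r/z)\in U(\mathfrak h).$$
Let $v$ be the highest weight vector of $M(0)$. We define $M_F$ as the quotient of $M(0)$ by the null-vectors $Z_{-1}v$ and $\widehat Fv$.

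**Theorem 2.** *Place $M_F$ at $1$, $M(1)$ at $0$ and $M(2)$ at infinity. The dimension of the space of couplings is the number of solutions of $F(\alpha)=0$ in $\mathbb N^r$. Consequently, for a suitable fixed $r$, no algorithm decides whether three finitely presented highest weight representations of $V_r$ couple.*

The use of Euler operators to encode a Diophantine equation is borrowed from the theory of power series solutions of differential equations [14]. Other undecidable problems in field theory are discussed in [15].

*Proof.* Let $\mathfrak q\subset\mathfrak g$ be spanned by the central element and
$$L_{m\ge0},\qquad X^i_{m\ge-1},\qquad P^i_{m\ge-1},\qquad Z_{m\ge-2}.$$
The modes $L_{m\ge1}$, $X^i_{m\ge0}$, $P^i_{m\ge0}$ and $Z_{m\ge-1}$ span an ideal of $\mathfrak q$. Hence $M_F$ is induced from the $\mathfrak q$-module $N_F=U(\mathfrak h)/U(\mathfrak h)\widehat F$, on which this ideal acts trivially.

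Let $\mathfrak a$ be the Lie algebra of the operators $S^a[f]$ with $\deg f\le h_a-1$. Its central terms cancel by the residue theorem. The couplings are the functionals on $M_F\otimes M(1)$ which transform under $\mathfrak a$ by a character $\lambda$. This character has $\lambda(Z[w^2])=2$, and vanishes on the other zero modes and on the positive operators.

The representation $M_F\otimes M(1)$ is induced from $\mathfrak p=\mathfrak q\oplus\mathfrak g_{\ge0}$, where we complete the algebras so as to allow Laurent series. Write the test function of $S^a[f]$ as
$$f=w^{h_a-1}(w-1)^{\epsilon}f_1,$$
with $\epsilon=1$ for $L$ and $P^i$, and $\epsilon=0$ for $X^i$ and $Z$. Then $S^a[f]\in\mathfrak p$ if and only if $f_1$ is regular at $0$ and $1$. Also $S^a[f]\in\mathfrak a$ if and only if $\deg f_1\le-\epsilon$.

Arbitrary principal parts at $0$ and $1$ are realised by functions $f_1$ which vanish at infinity. So $\mathfrak a+\mathfrak p$ is the whole algebra, while $\mathfrak a\cap\mathfrak p$ is spanned by the $X^i[w]$ and $Z[w^2]$. By the PBW theorem, $M_F\otimes M(1)$ is induced, as an $\mathfrak a$-module, from the $(\mathfrak a\cap\mathfrak p)$-module $N_F$. On this module $X^i[w]$ acts as $x_i$, and $Z[w^2]$ acts as $z+1$.

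The space of couplings is therefore dual to
$$N_F\Big/\Big(\sum_ix_iN_F+(z-1)N_F\Big)=\mathcal D\Big/\Big(\sum_ix_i\mathcal D+\mathcal D\,F(x_1p_1,\dots,x_rp_r)\Big),$$
where $\mathcal D=U(\mathfrak h)/(z-1)$ is the Weyl algebra.

The space $\mathcal D/\sum x_i\mathcal D$ has the basis $p^\alpha$, $\alpha\in\mathbb N^r$, and in it $p^\alpha x_ip_i=\alpha_ip^\alpha$. The remaining relations are thus $F(\alpha)p^\alpha=0$. This proves the first statement.

By the Davis–Putnam–Robinson–Matiyasevich theorem [16], there is an integer polynomial $F(t,\alpha_1,\dots,\alpha_r)$ for which the set of $t\in\mathbb N$ admitting a solution $\alpha\in\mathbb N^r$ is not decidable. This proves the second statement. ∎

## 8 Conclusions

For finitely presented quasirational representations, the null-vector method of [1] gives sufficient as well as necessary conditions for a coupling, provided that it is carried out up to the level (2.6). The fusion product at any depth, together with the action of the modes on it, is then the result of a finite calculation whose size is known in advance. For general highest weight representations no such procedure exists, even for a fixed algebra with linear commutation relations.

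Theorem 1 takes the level $D$ of a presentation as given; for an irreducible representation this requires a bound on the levels of its generating null-vectors. We also leave open the intermediate case, in which exactly one of three representations is quasirational. There the function in Step 5 can have undetermined poles at two points, and the counting argument no longer forces it to vanish.

## A Proofs of the lemmas

*Lemma 1.* Iterated Laurent expansion about the $z_i$ assigns correlators to arbitrary words in the modes. Consider the span of the words at $z_i$, modulo those combinations for which all these correlators vanish. On this space the $S^a(w)$ are fields. By the symmetry and the bounds on the poles they are mutually local, with the orders prescribed in $\mathcal F$. The space is therefore an $\mathcal F$-module [17], and hence a quotient of $\mathcal P_i$. This defines the correlators for all $y\in\mathcal P$.

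For composite fields we put
$$\langle(x_{(m)}x')(w')X\rangle=\operatorname{Res}_{w=w'}(w-w')^m\langle x(w)x'(w')X\rangle.$$
In every $\mathcal F$-module the field of $x_{(m)}x'$ is given by this residue. By induction, the functions so defined have the required expansions at each $z_i$. A rational function is determined by its expansion at $z_1$. Hence the functions depend only on the elements of $\mathcal F$, and the remaining properties follow from the corresponding identities in $\mathcal P_1$. No step changes the degree. ∎

*Lemma 2.* (a) We work modulo the vectors $W\rho$ and $W\rho_{(m)}y_1$ of degree at most $n$, where $\rho$ is an OPE relation and $W$ is a word in the modes. These vectors are annihilated by $\Gamma$ and have zero image in $\mathcal H$.

By the commutator formula and (3.2), the modes in a word may be permuted at the cost of terms of lower degree. If a word contains a mode $S^a_{(m)}$ with $m\ge0$, we move it to the right and apply (3.1), which lowers the degree. By induction on the degree, $y$ becomes a combination of tensor products of standard words, with the same levels and no higher degree.

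The operator $S^a[(w-z_i)^{-m}]$ acts as $S^a_{(-m)}$ on the $i$-th factor. On the other factors it involves only modes $S^a_{(j)}$ with $j\ge0$, which raise the level by less. A tensor product of standard words thus differs from a vector (3.3) by terms of lower level and the same degree. Induction on the level proves (a).

(b) Let $\mathcal H_i'$ be the quotient of $\mathcal P_i$ by the submodule generated by the relations in $\mathcal P_i$ and by the vectors $\rho_{(m)}y$, for relations $\rho\in\mathcal F$. A family which is consistent in all degrees descends to $\bigotimes\mathcal H_i'$.

By property 1, $\mathcal H'_i$ is a $V$-module. It is spanned by standard words, so its levels are non-negative. The map $\mathcal H'_i\to\mathcal H_i$ is bijective up to level $D$, by the definition of a relation. By property 2 it therefore has a section. The section is surjective, because $\mathcal H_i'$ is generated in levels at most $s_i\le D$. Hence $\mathcal H'_i=\mathcal H_i$. ∎

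*Lemma 3.* On any given correlator, expansion at infinity expresses $S^a[f]$ as a finite combination of modes of weight at least $\mathrm{wt}\,S^a[f]$. Similarly, the residue formula for composite fields expresses $x[w^m]$ as a finite combination of products of modes with the same total weight and degree. It therefore suffices to treat products $W$ of modes.

We use induction on the degree of $W$, and move the positive modes to the left. Their total weight is at least $\mathrm{wt}\,W>d$, so the reordered product annihilates $\Gamma$. Since $\Gamma$ is reduced, each commutator may be replaced by an operator of the form $C$ in (3.5). This has the same weight and lower degree, so the commutator terms vanish by induction. ∎

## B Symmetry of the recursion

The expression (3.6) is symmetric in the fields at $w_2,\dots,w_k$. It remains to compare it with the expression obtained by exchanging the first two fields. Write the correlator as $\langle S^a(w_1)S^b(w_2)X\rangle$, and call the two expressions $\Gamma^{(1)}$ and $\Gamma^{(2)}$. A *site* is one of the points $w_3,\dots,w_k,z_1,\dots,z_N,\infty$.

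Apart from the pole at $w_1=w_2$, each term of $\Gamma^{(1)}$ belongs to a site $t$, and contains $S^b(w_2)$ in a known correlator. We expand that correlator in partial fractions in $w_2$. This gives terms labelled by pairs of sites $(t,t')$.

Let $t\neq t'$. We use (I) and (II) in lower degree, and the consistency of the blocks $\Psi$. The term is then obtained by making the substitution (3.6) for $S^a$ at $t$ and, independently, for $S^b$ at $t'$. The same term occurs in $\Gamma^{(2)}$, so these terms cancel.

Next consider the poles at $w_1=w_2$. By skew-symmetry in $V$,
$$u^{ba}_j-\sum_{i\ge0}(-1)^{i+j+1}\frac{T^i}{i!}u^{ab}_{i+j}$$
is a relation, and by (3.2) it may be used in the correlators at hand. The contribution of these poles to $\Gamma^{(1)}-\Gamma^{(2)}$ is therefore $\sum_j\delta_j\varphi_j$, where
$$\varphi_j(w)=\langle u^{ab}_j(w)X\rangle_\Gamma,\qquad \delta_j\varphi=\frac{(-\partial_{w_1})^j}{j!}\,\frac{\varphi(w_2)-\varphi(w_1)}{w_1-w_2}.$$

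We expand $\varphi_j$ in partial fractions and use
$$\delta_j\,(w-t)^{-q-1}=\sum_{\substack{m,l\ge0\\ m+l=q+j}}\binom mj(w_1-t)^{-m-1}(w_2-t)^{-l-1}\qquad(q\ge0),$$
$$\delta_j\,w^{-q-1}=-\sum_{\substack{m,l<0\\ m+l=q+j}}\binom mj w_1^{-m-1}w_2^{-l-1}\qquad(q<0).$$
For $j=0$ these are geometric sums, and the general case follows by differentiation.

Adding the terms with $t=t'$, we obtain
$$
\begin{aligned}
\Gamma^{(1)}-\Gamma^{(2)}={}&\sum_{t\ne\infty}\ \sum_{m,l\ge0}(w_1-t)^{-m-1}(w_2-t)^{-l-1}\,\big\langle X\big|_{c_t\to J_{ml}(c_t)}\big\rangle_\Gamma\\
&+\sum_{m,l<0}w_1^{-m-1}w_2^{-l-1}\,\langle X\rangle_{\Theta_{AB}},
\end{aligned}
$$
where $A=S^a[w^m]$, $B=S^b[w^l]$ and
$$J_{ml}(c)=S^b_{(l)}u^{ac}_m-S^a_{(m)}u^{bc}_l+\sum_j\binom mj\,(u^{ab}_j)_{(m+l-j)}\,c .$$

The second line vanishes by Step 1. The vector $J_{ml}(c)$ has zero image in $V$ or $\mathcal H_i$, by the commutator formula. Its weight or level is at most $3h-2$ or $2h-2+s_i$ respectively, so it is a relation by property 3. By (3.2), the correlators which contain it have degree less than $n$. They vanish by (I), and hence $\Gamma^{(1)}=\Gamma^{(2)}$. ∎
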